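\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\sH}{\mathscr{H}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\CH}{\mathrm{CH}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}

\title{Four curves determine the integral Chow ring\\
of the stack of 1-pointed hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short computation of the integral Chow ring of the stack $\sH_{g,1}$
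of 1-pointed hyperelliptic curves, proving Pernice's theorem in the form
corrected by Landi. Two relations are read off from the equation of the curve,
and restriction to four curves with automorphisms shows that there are no
others. The argument works in exactly those characteristics, other than $2$, in
which the presentation is true. In the remaining odd characteristics we
determine the additional relations.
\end{abstract}

\tableofcontents

\section*{Introduction}

Intersection theory on moduli of curves began, with rational coefficients, in
Mumford's paper \cite{Mum83}. Integral coefficients became available with the
equivariant theory of Edidin and Graham \cite{EG}, which Vistoli applied to
$\sM_2$ in \cite{Vis}. His result was extended to the stack $\sH_g$ of smooth
hyperelliptic curves of genus $g\geq2$ in \cite{EF} for even $g$ and in
\cite{FV,DL} for odd $g$. We recall the answer, say in characteristic $0$, as it
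is recorded in \cite[Theorem 1.1]{EH}. It will serve only for comparison.

\begin{theorem}[Edidin--Fulghesu, Fulghesu--Viviani, Di Lorenzo]\label{Hg}
\[
\CH(\sH_g)=
\begin{cases}
\ZZ[c_1,c_2]/\bigl(2(2g+1)c_1,\ g(g-1)c_1^2-4g(g+1)c_2\bigr)& g\text{ even},\\[2pt]
\ZZ[\tau,c_2,c_3]/\bigl(4(2g+1)\tau,\ 8\tau^2-2g(g+1)c_2,\ 2c_3\bigr)& g\text{ odd}.
\end{cases}
\]
\end{theorem}

The universal curve $\sH_{g,1}$ was first treated by Pernice \cite{Per}. His main
theorem gives two generators of $\CH(\sH_{g,1})$, describes the pullback from
$\sH_g$, and asserts that all relations come from $\sH_g$. The last assertion is
false with integral coefficients: Landi \cite{Lan} showed that the quadratic
relation has to be divided by $2$ for even $g$ and by $4$ for odd $g$. It is
therefore the corrected theorem that we prove. Let $W$ be the class of the
Weierstrass divisor in $\sH_{g,1}$, and let $\psi$ be the class of the cotangent
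line at the marked point.

\begin{theorem}[See Proposition \ref{pull}, Theorem \ref{rel} and
Section \ref{gen}]\label{main}
Let $g\geq2$, and suppose that the characteristic of the base field does not
divide $2g(2g+1)(2g+2)$.
\begin{enumerate}
\item Two classes $t_1,t_2$ of degree $1$ generate $\CH(\sH_{g,1})$.
\item Under pullback from $\sH_g$,
\begin{enumerate}
\item $c_1\mapsto t_1+t_2$ and $c_2\mapsto t_1t_2$ for even $g$;
\item $\tau\mapsto t_1$, $c_2\mapsto-t_2^2$ and $c_3\mapsto0$ for odd $g$.
\end{enumerate}
\item The relations pulled back from $\sH_g$, together with $W(W+\psi)$, generate
all relations. For either parity of $g$,
\begin{equation}\label{landi}
\CH(\sH_{g,1})=
\frac{\ZZ[\psi,W]}{\bigl((4g+2)((g+1)\psi-(g-1)W),\ W(W+\psi)\bigr)}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{corollary}[See Section \ref{gen}]\label{cor}
Under the same hypothesis, $\CH(\sH_{g,1})$ is the quotient of $\ZZ[t_1,t_2]$ by
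\begin{enumerate}
\item $2(2g+1)(t_1+t_2)$ and
$\bigl(\frac{g+2}{2}t_1-\frac g2t_2\bigr)\bigl((g+1)t_1-(g-1)t_2\bigr)$
for even $g$;
\item $4(2g+1)t_1$ and $\bigl(t_1+\frac{g+1}{2}t_2\bigr)(2t_1+gt_2)$ for odd $g$.
\end{enumerate}
\end{corollary}

In \cite{Per,Lan} the characteristic is $0$ or greater than $2g$. Our hypothesis
allows many smaller primes, and the only case it omits is characteristic $2g+1$.
There \eqref{landi} is false (Remark \ref{counter}). Theorem \ref{charp} gives the
ring in every odd characteristic, including that one, and shows that our
hypothesis is sharp.

The proofs in \cite{Per,Lan} pass to a weighted projective stack, cover the
discriminant by a Chow envelope with $2g+2$ components, and then identify the
ideal of all classes pushed forward from it. Our proof of Theorem \ref{main} uses
no projectivization, no envelope and no knowledge of $\CH(\sH_g)$. In Sections
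\ref{quot} and \ref{torus} we rederive Pernice's quotient presentation and his
reduction to a torus. In a suitable basis $v,w$ of characters the quadratic
relation is the monomial $vw$, so any further relation can be written
$\alpha v^d+\beta w^d$. In Section \ref{chow} we restrict it to the curves
\[
y^2=x^{2g+2}+1,\qquad y^2=x^{2g+2}+x,\qquad y^2=x^{2g+1}+1,\qquad y^2=x^{2g+1}+x,
\]
marked at infinity, and obtain the required divisibility of $\alpha$ and $\beta$.
Section \ref{gen} translates the result into the generators used above. Section
\ref{bad}, on the excluded characteristics, is not needed for Theorem \ref{main}.

Detecting classes on curves with automorphisms goes back to Mumford's computation
of $\mathrm{Pic}(\sM_{1,1})$ \cite{Mum65}. The closest precedent we know is the work
of Zeng \cite{Zen} on $K_0(\sH_g)$. He too replaces envelopes by restriction to
stabilizers of binary forms, after proving that his candidate ring is free over
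$\ZZ$ and reduced. For the Chow ring of $\sH_{g,1}$, which is torsion in degrees at
least $2$, it is the relation $vw=0$ that makes such a test sufficient.

\section{Presentation of $\sH_{g,1}$ as a quotient}\label{quot}

Throughout, $k$ is a field of characteristic different from $2$, $g\geq2$ and
$N=2g+2$. Let $X$ be the space of binary forms
\[
f(x,z)=a_0x^N+a_1x^{N-1}z+\dots+a_Nz^N
\]
with nonzero discriminant, and let $C\subset X\times\PP(1,1,g+1)$ be the family of
curves $y^2=f(x,z)$. The group $G=\GL_2/\mu_{g+1}$ acts on $C\to X$ by
\[
A\cdot\bigl(f,(x,z),y\bigr)=\bigl(f\circ A^{-1},A(x,z),y\bigr).
\]
Arsie and Vistoli \cite[Theorem 4.1]{AV} proved that this family identifies
$[X/G]$ with $\sH_g$. Hence the universal curve is $\sH_{g,1}=[C/G]$.

Let $B\subset G$ be the stabilizer of $(1:0)\in\PP^1$. Let $Y$ be the open subset
of $\Aff^{N+1}$, with coordinates $(s,a_1,\dots,a_N)$, where the form
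\[
f=s^2x^N+a_1x^{N-1}z+\dots+a_Nz^N
\]
has nonzero discriminant.

\begin{proposition}[Pernice]\label{pres}
There is an action of $B$ on $Y$ such that $\sH_{g,1}\simeq[Y/B]$.
\end{proposition}

\begin{proof}
The map $(x:z)\colon C\to\PP^1=G/B$ is $G$-equivariant, so $[C/G]$ is the quotient
by $B$ of its fibre over $(1:0)$. This fibre is the scheme of points $(f,(1,0),s)$
with $a_0=s^2$, which is $Y$.
\end{proof}

\section{Reduction to the maximal torus}\label{torus}

Let $T\subset B$ be the image of the diagonal matrices
$\mathrm{diag}(\lambda_1,\lambda_2)$. The map $[Y/T]\to[Y/B]$ is an affine bundle
with fibre $B/T=\Aff^1$, so by homotopy invariance
\[
\CH(\sH_{g,1})=\CH_T(Y).
\]

The characters of $T$ are the $\lambda_1^i\lambda_2^j$ with $g+1$ dividing $i+j$.
A basis is given by $w=\lambda_1^{-(g+1)}$ and $u=\lambda_1/\lambda_2$. We write
characters additively and put $v=2w+u$, so that $v,w$ is also a basis. A function
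$\varphi$ has \emph{weight} $\chi$ if $\varphi(t\cdot\xi)=\chi(t)\varphi(\xi)$. Since
$(\lambda_1,0,s)=(1,0,\lambda_1^{-(g+1)}s)$ in $\PP(1,1,g+1)$, the torus acts
linearly on $\Aff^{N+1}$, with
\begin{equation}\label{weights}
\text{weight}(s)=w,\qquad
\text{weight}(a_i)=2w+iu=iv-2(i-1)w.
\end{equation}
In particular $a_1$ has weight $v$.

We use the following basic facts from \cite[Sections 2 and 3]{EG}. The ring
$R=\CH(\mathrm BT)$ is the symmetric algebra on the characters, so $R=\ZZ[v,w]$.
\begin{itemize}
\item[(A)] If $U$ is an invariant open subset of a representation $E$ of $T$, then
$R=\CH_T(E)\to\CH_T(U)$ is surjective, and its kernel consists of the classes
supported on $E\setminus U$. The class of an invariant linear subspace $L$ is the
product of the weights of $E/L$. If $E\setminus U$ is a finite union of such
subspaces, their classes generate the kernel.
\item[(B)] The zero divisor of a nonzero function of weight $\chi$ on $U$ has
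class $\chi$.
\end{itemize}
Thus $\CH(\sH_{g,1})=R/I$ for a homogeneous ideal $I$.

To describe the pullback from $\sH_g$, recall the isomorphisms of
\cite[Proposition 4.4]{AV}.
\begin{itemize}
\item For even $g$, $G\simeq\GL_2$ by $A\mapsto\det(A)^{g/2}A$. The classes
$c_1,c_2$ are the Chern classes of the standard representation. We let
$t_i$ be the character $\lambda_i(\lambda_1\lambda_2)^{g/2}$, for $i=1,2$.
\item For odd $g$, $G\simeq\Gm\times\PGL_2$ by $A\mapsto(\det(A)^{(g+1)/2},[A])$.
The class $\tau$ is the standard character of $\Gm$, and $c_2,c_3$ are Chern
classes of the adjoint representation of $\PGL_2$. We let
$t_1=(\lambda_1\lambda_2)^{(g+1)/2}$ and $t_2=\lambda_1/\lambda_2$.
\end{itemize}

\begin{proposition}\label{pull}
Parts 1 and 2 of Theorem \ref{main} hold in every characteristic other than $2$.
\end{proposition}

\begin{proof}
The two isomorphisms carry $T$ to the standard maximal torus, and $t_1,t_2$ is the
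standard basis of its characters. So $R=\ZZ[t_1,t_2]$. The Chern classes of a
representation of $G$ pull back to those of its restriction to $T$. The standard
representation of $\GL_2$ has weights $t_1,t_2$, that of $\Gm$ has weight $t_1$, and
the adjoint representation of $\PGL_2$ has weights $t_2,0,-t_2$.
\end{proof}

\section{Relations in the Chow ring of $\sH_{g,1}$}\label{chow}

Put
\[
\delta=N(N-1)\,v-2(N-1)(N-2)\,w.
\]

\begin{lemma}\label{two}
The ideal $I$ contains $vw$ and $\delta$. Moreover $w=W$ in $\CH^1(\sH_{g,1})$, and
this class has infinite order.
\end{lemma}

\begin{proof}
On the subspace $s=a_1=0$ the form $f$ is divisible by $z^2$. So this subspace
misses $Y$, and its class $vw$ lies in $I$.

Every monomial $a_{i_1}\cdots a_{i_m}$ of the discriminant has $m=2N-2$ and
$i_1+\dots+i_m=N(N-1)$. By \eqref{weights} the discriminant has weight
$(2N-2)\cdot2w+N(N-1)u=\delta$. It has no zeros on $Y$, so $\delta\in I$.

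The Weierstrass divisor $\{y=0\}\subset C$ meets $Y$ in $\{s=0\}$, so $W=w$. It has
degree $N\neq0$ on a geometric fibre of $\sH_{g,1}\to\sH_g$, so it is not torsion.
\end{proof}

\begin{lemma}\label{four}
If $N(N-1)(N-2)\neq0$ in $k$, then $I$ is contained in each of the four ideals in
the last column of the following table.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
\text{nonzero coordinates}&\text{form }f&\text{ideal of their weights}\\ \hline
s,\ a_N& s^2x^N+a_Nz^N&(w,\ Nv)\\
s,\ a_{N-1}& x\,(s^2x^{N-1}+a_{N-1}z^{N-1})&(w,\ (N-1)v)\\
a_1,\ a_N& z\,(a_1x^{N-1}+a_Nz^{N-1})&(v,\ 2(N-1)w)\\
a_1,\ a_{N-1}& xz\,(a_1x^{N-2}+a_{N-1}z^{N-2})&(v,\ 2(N-2)w)
\end{array}
\]
\end{lemma}

\begin{proof}
Fix a row. Let $O\subset\Aff^{N+1}$ be the locus where the two listed coordinates
are nonzero and all the others vanish. (It is the $T$-orbit of one of the four
curves of the introduction.) By the hypothesis on $k$ the listed form has distinct
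roots, so $O\subset Y$. Hence $R\to\CH_T(O)$ factors through $\CH_T(Y)=R/I$. But $O$
is a plane minus its two axes, so by (A) the kernel of $R\to\CH_T(O)$ is generated
by the weights of the two coordinates. These are given by \eqref{weights}.
\end{proof}

\begin{theorem}\label{rel}
If $N(N-1)(N-2)\neq0$ in $k$, then $\CH(\sH_{g,1})=\ZZ[v,w]/(vw,\delta)$.
\end{theorem}

\begin{proof}
By Lemma \ref{two} we have $(vw,\delta)\subset I$, and $I$ vanishes in degree $0$.
Let $P\in I$ be homogeneous of degree $d\geq1$. After subtracting a multiple of
$vw$ we may assume that
\[
P=\alpha v^d+\beta w^d,\qquad\alpha,\beta\in\ZZ.
\]
By the first two rows of Lemma \ref{four}, $\alpha$ is divisible by $N$ and by
$N-1$, hence by $N(N-1)$. Subtracting multiples of $\delta v^{d-1}$ and of $vw$, we
reduce to the case $P=\beta w^d$.

If $d=1$, then $\beta=0$ because $w$ has infinite order. If $d\geq2$, the last two
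rows show that $\beta$ is divisible by $2(N-1)$ and by $2(N-2)$, hence by
$2(N-1)(N-2)$. Since
\[
\delta w^{d-1}\equiv-2(N-1)(N-2)\,w^d\pmod{vw},
\]
we conclude that $P\in(vw,\delta)$.
\end{proof}

\section{Geometric meaning of the generators}\label{gen}

We have seen that $w=W$. It remains to identify $v$.

\begin{lemma}\label{psi}
We have $v=W+\psi$.
\end{lemma}

\begin{proof}
In the chart $x=1$, the curve over a point of $Y$ is $y^2-f(1,z)=0$, marked at
$(z,y)=(0,s)$. The coordinates $z,y$ have weights $-u,w$, and the equation has
weight $2w$. The tangent line at the marked point is the kernel of the
differential of the equation, which is surjective. So $-\psi=(-u+w)-2w$, that is,
$\psi=u+w=v-w$.
\end{proof}

\begin{proof}[Proof of part 3 of Theorem \ref{main} and of Corollary \ref{cor}]
Substituting $w=W$ and $v=W+\psi$ in Theorem \ref{rel} gives \eqref{landi}. In the
basis $t_1,t_2$ we have
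\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c}
&-w&-v&-\delta\\ \hline
g\text{ even}&\frac{g+2}2t_1-\frac g2t_2&(g+1)t_1-(g-1)t_2&2(2g+1)(t_1+t_2)\\
g\text{ odd}&t_1+\frac{g+1}2t_2&2t_1+gt_2&4(2g+1)t_1
\end{array}
\]
and this gives the corollary. Finally, every relation on $\sH_g$ pulls back into
$I$, and $\delta$ is such a pullback because the discriminant is a semi-invariant
of $G$ without zeros on $X$. So these pullbacks and $vw=W(W+\psi)$ generate $I$.
\end{proof}

\begin{remark}
By the last table, the quadratic relation of Theorem \ref{Hg} pulls back to
\begin{align*}
g(g-1)(t_1^2+t_2^2)-2g(g+3)t_1t_2&=2vw+t_1\delta&&(g\text{ even}),\\
8t_1^2+2g(g+1)t_2^2&=4vw+t_2\delta&&(g\text{ odd}).
\end{align*}
So the ideals given in \cite{Per} are $(\delta,2vw)$ and $(\delta,4vw)$. They agree
with $I$ after inverting $2$. They are contained in $2R$, so they do not contain
$vw$. This is the discrepancy found by Landi.
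\end{remark}

\section{The remaining characteristics}\label{bad}

In this section $k$ has odd characteristic $p$. We begin with a direct check that
the hypothesis $p>2g$ is not enough for \eqref{landi}.

\begin{remark}\label{counter}
Let $p=2g+1=N-1$. Every form $x(s^2x^p+a_pz^p)$ has a multiple root, so the plane
with coordinates $s,a_p$ misses $Y$. Its class
$\prod_{1\leq i\leq N,\,i\neq p}\bigl(iv-2(i-1)w\bigr)$ therefore lies in $I$. The
coefficient of $v^p$ in this class is $N!/p$, which is prime to $p$. Since $p$
divides $\delta$, the class is not in $(vw,\delta)$. Zeng \cite{Zen} uses a similar
subspace for $K_0(\sH_2)$ in characteristic $3$.
\end{remark}

To find all the extra relations we use a monic version of Vistoli's envelope
\cite{Vis}, enlarged to allow for inseparable factors. For $r\geq1$ define the
integers
\[
D(n,r)=\frac{n!}{r!\,(n-2r)!},\qquad E(n,r)=\frac{n!}{p^r\,r!\,(n-pr)!},
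\]
understood to be $0$ when $2r>n$, respectively $pr>n$. Put
\[
\delta_r=D(N,r)\,v^r+D(N-1,r)(-2w)^r,\qquad
\varepsilon_r=E(N,r)\,v^{(p-1)r}+E(N-1,r)(-2w)^{(p-1)r}.
\]

\begin{theorem}\label{charp}
In odd characteristic $p$,
\[
\CH(\sH_{g,1})=\ZZ[v,w]/(vw,\ \delta,\ \varepsilon_1,\dots,\varepsilon_{\lfloor N/p\rfloor}).
\]
If $p$ divides $N(N-1)(N-2)$, the ideal of relations is strictly larger than
$(vw,\delta)$. For $p=2g+1$ the one extra relation is
$(2g)!\,\bigl((2g+2)v^{2g}+(2w)^{2g}\bigr)$.
\end{theorem}

\begin{proof}
We set $z=1$. Let $V_n$ be the space of pairs $(s,h)$ with
$h=s^2x^n+a_1x^{n-1}+\dots+a_n$ and $(s,a_1)\neq(0,0)$; for $n=0$ the condition is
$s\neq0$. We give it the weights \eqref{weights}. Then $Y$ is open in $V_N$, and
$\CH_T(V_N)=R/(vw)$ by (A). Let $M_r$ be the affine space of monic polynomials of
degree $r$. For $r\geq1$ and $q\in M_r$, let $Q$ stand either for $q(x)^2$ or for
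$q(x^p)$, and let $e$ be its degree, $2r$ or $pr$. Whenever $e\leq N$ we have a map
\[
m\colon M_r\times V_{N-e}\longrightarrow V_N,\qquad(q,s,h)\longmapsto(s,Qh),
\]
whose image misses $Y$. It is equivariant if the coefficient of $x^{r-i}$ in $q$ is
given weight $iu$, respectively $piu$.

\emph{Step 1: each $m$ is proper.} Let $\Lambda$ be a discrete valuation ring, let
$(s,f)\in V_N(\Lambda)$, and suppose $f=Qh$ over the fraction field. Rescale $q$ to a
primitive polynomial $q_0\in\Lambda[x]$. By Gauss's lemma $q_0^2$, respectively
$q_0(x^p)$, divides $f$ in $\Lambda[x]$. If the leading coefficient of $q_0$ were not a
unit, the reduction of $f$ would have degree at most $N-2$, contrary to the
definition of $V_N$. So $q$ and $h$ lie in $\Lambda[x]$. The reduction of $h$ is
nonzero of degree at least $N-e-1$, so $(s,h)\in V_{N-e}(\Lambda)$. This verifies the
valuative criterion.

\emph{Step 2: the classes $m_*(1)$ generate $I/(vw)$.} Over any field $K\supset k$, a
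nonzero polynomial with a multiple root has an irreducible factor that is either
repeated or of the form $q(x^p)$. So every $K$-point of $V_N\setminus Y$ lifts along
some $m$. As $T$-torsors are Zariski locally trivial, the same is true for the
mixed spaces defining the equivariant Chow groups. A proper map that is surjective
on $K$-points for all $K$ is surjective on cycles, as one sees by lifting generic
points. Thus the images of the maps $m_*$ span $I/(vw)$. By (A), the Chow ring of
each source is generated by $1$ as an $R$-module.

\emph{Step 3: $m_*(1)$ equals $\delta_r$, respectively $\varepsilon_r$.} A class in
$R/(vw)$ is determined by its images in $R/(w)$ and $R/(v)$, that is, by its
restrictions to the loci $s\neq0$ and $s=0$ of $V_N$. Pushforward commutes with
restriction to an open subset and to a Cartier divisor
\cite[Propositions 1.7 and 2.3]{Ful}, and $s$ is also a coordinate on the source.
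On these two loci $f$ has degree $n=N$ and $n=N-1$, in that order. Dividing $f$
and $h$ by their leading coefficient identifies the restriction of $m$ with
$\mathrm{id}_{\Gm}\times\nu$. Here $\Gm$ has coordinate $s$ on the first locus and
$a_1$ on the second, and
\[
\nu\colon M_r\times M_{n-e}\longrightarrow M_n,\qquad(q,h)\longmapsto Qh;
\]
the source is empty if $e>n$. The weights on $M_n$ and $M_{n-e}$ are $u,2u,3u,\dots$.
For $e\leq n$, the map $\nu$ is a proper equivariant map of representations that
sends the origin to the origin. By (A), the equality $\nu_*[0]=[0]$ says that
$\nu_*(1)$ is the product of the weights of the target divided by the product of
the weights of the source. This is $D(n,r)u^r$, respectively $E(n,r)u^{(p-1)r}$.
The claim follows, because $u=v$ in $R/(w)$ and $u=-2w$ in $R/(v)$.

\emph{Step 4: conclusion.} We have $\delta_1=\delta$. For $r\geq2$ the inequality
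$r+(n-2r)\leq n-2$ shows that $n(n-1)$ divides $D(n,r)$. So, modulo $vw$, the class
$\delta_r$ is an integral combination of $\delta v^{r-1}$ and $\delta\,(-2w)^{r-1}$.
This proves the presentation.

Now suppose that $p$ divides $n(n-1)$, where $n=N$ or $n=N-1$, and take
$r=\lfloor n/p\rfloor$. Consider the coefficient of $v^{(p-1)r}$ if $n=N$, and that
of $w^{(p-1)r}$ if $n=N-1$. In every element of $(vw,\delta)$ it is divisible by $p$.
In $\varepsilon_r$ it is not, because $n!$ and $p^rr!$ contain the same power of $p$.
Hence $\varepsilon_r\notin(vw,\delta)$.
\end{proof}

\end{document}
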